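\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\theoremstyle{plain}
\newtheorem{lemm}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{theo}[defi]{Theorem}
\newtheorem{coro}[defi]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[defi]{Remark}
\newtheorem{exam}[defi]{Example}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\la}{\lambda}
\newcommand{\vep}{\varepsilon}
\newcommand{\lodd}{\ell_{\mathrm{odd}}}
\newcommand{\PT}{\overset{\mathrm{PT}}{\sim}}
\newcommand{\ol}{\overline}

\title{A Gordon type generalization of the partition identities of Nandi}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
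We prove Rogers--Ramanujan type partition identities, with explicit difference conditions, for all level 2 standard modules of the affine Lie algebra $A^{(2)}_{2l-1}$, for every $l\ge3$. Up to an elementary rewriting of the parts, the cases $l=3,4,5,6$ contain the identities of G\"ollnitz--Gordon, Rogers--Ramanujan, Kanade--Russell (modulo 12) and Nandi (modulo 14). Counted with signs, the same partitions give the principal characters of all standard modules of $A^{(2)}_2$. We also prove the remaining cases of a character identity proposed by Jacob and Mathieu.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Rogers--Ramanujan type identities}
For a partition $\la=(\la_1\ge\la_2\ge\cdots)$, let $|\la|$ be its size, $\ell(\la)$ its length, $\lodd(\la)$ the number of its odd parts and $m_j(\la)$ the multiplicity of $j$. We write $\mathcal C\PT\mathcal D$ if two sets of partitions have equally many elements of each size. The set of partitions into parts $\equiv a,\dots,b\pmod N$ is denoted by $T^{(N)}_{a,\dots,b}$. We use the standard $q$-Pochhammer symbols and the quintuple product
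\[
\Theta(w,z):=(-z,-w/z,w;w)_\infty\,(wz^2,w/z^2;w^2)_\infty .
\]

Gordon \cite{Gor} placed the Rogers--Ramanujan identities in an infinite family of partition theorems, which belongs to the standard modules of $A^{(1)}_1$ \cite{LW}. We do the same for Nandi's identities. The relevant modules are the level 2 standard modules of $A^{(2)}_{2l-1}$, $l\ge3$. Up to the diagram automorphism their highest weights are
\[
\Lambda'_0=2\Lambda_0,\qquad \Lambda'_1=\Lambda_0+\Lambda_1,\qquad \Lambda'_i=\Lambda_i\quad(2\le i\le l).
\]
With $N=2l+2$, the principal characters are
\begin{equation}\label{eq:char}
\chi(\Lambda'_i)=\frac{\Theta(q^N,q^i)}{(q^2;q^2)_\infty}
=\frac{(q^{2i},q^{N-2i},q^N;q^N)_\infty}{(q^2;q^2)_\infty(q^i,q^{N-i};q^N)_\infty}\qquad(1\le i\le l),
\end{equation}
while the middle expression at $i=0$ is $2\chi(\Lambda'_0)$ (see \cite{TT21,TT26}). For odd $i$ and $l=3,4,5$ these are the products in the identities of G\"ollnitz--Gordon, of Rogers--Ramanujan, and of Kanade--Russell \cite{KR19} (proved in \cite{BJM,Ros}).

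\subsection{Nandi's identities}
The next case, $l=6$, gives the products that Nandi \cite{Nan} met in the level 4 modules of $A^{(2)}_2$. Let $\cN$ be the set of partitions that contain no run of adjacent parts of the following shapes:
\begin{itemize}
\item[(N1)] $(x+1,x)$;
\item[(N2)] $(x,y,z)$ with $x-z\le2$;
\item[(N3)] $(x+3,x+3,x)$;
\item[(N4)] $(x+3,x,x)$ with $x$ even;
\item[(N5)] $(x+4,x,x)$ or $(x+4,x+4,x)$ with $x$ odd;
\item[(N6)] a run with successive differences $3,2,\dots,2,3,0$ (possibly with no $2$).
\end{itemize}
Inside $\cN$, define $\cN_1$ by $m_1=0$, and $\cN_2$ by $m_1,m_2,m_3\le1$. Define $\cN_3$ by $m_1=m_3=0$, $m_2\le1$ and the absence of runs $(2j+3,2j,2j-2,\dots,2)$, $j\ge1$.

\begin{theo}[conjectured in \cite{Nan}, proved by Takigiku and Tsuchioka \cite{TT}]\label{theo:Nandi}
\[
\cN_1\PT T^{(14)}_{2,3,4,10,11,12},\qquad
\cN_2\PT T^{(14)}_{1,4,6,8,10,13},\qquad
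\cN_3\PT T^{(14)}_{2,5,6,8,9,12}.
\]
\end{theo}

The proof in \cite{TT} obtains $q$-difference equations from a finite automaton, solves them, and applies three identities of Slater.

\subsection{The main theorem}
For a partition $\la$ of length $L$, read the parts upwards and subtract a staircase:
\[
u(\la)=(u_1,\dots,u_L),\qquad u_t:=\la_{L+1-t}-2(t-1).
\]
This sequence need not be monotone. Let $e_1,e_2,\dots$ be its even entries and $o_1,o_2,\dots$ its odd entries, in order of appearance. Conditions on these numbers are imposed only when the entries in question exist.

Fix integers $k,d,i$ with
\begin{equation}\label{eq:range}
k\ge2,\qquad 0\le 2d\le k+1,\qquad \max(0,d-1)\le i\le 2k-d,
\end{equation}
and put $N:=4k-2d+2$.

\begin{defi}
Let $\cG_{k,d,i}$ be the set of partitions $\la$ such that
\begin{itemize}
\item[(G1)] if $u_t\not\equiv u_{t+1}\pmod 2$, then $u_t<u_s$ for all $s>t$;
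\item[(G2)] $e_{j+k-1}-e_j\ge 6-2k$ for all $j$;
\item[(G3)] $o_{j+1}-o_j\ge 2d-2$ and $o_{j+2}-o_j\ge 2k-4$ for all $j$;
\item[(G4)] $o_1\ge i$, $\ o_2\ge 2k-i-2$ and $m_2(\la)\le 2k-d-i$.
\end{itemize}
\end{defi}

For $s>t$, the number $u_s-u_t$ is the difference of two parts minus twice their distance. So (G1)--(G3) are difference conditions, and (G4) lists the initial conditions. Put $\|\la\|:=|\la|$ if $i$ is odd, and $\|\la\|:=|\la|-\lodd(\la)$ if $i$ is even.

\begin{theo}\label{theo:main}
For $\vep=\pm1$ we have
\[
\sum_{\la\in\cG_{k,d,i}}\vep^{\lodd(\la)}q^{\|\la\|}=\frac{\Theta(q^N,\vep q^i)}{(q^2;q^2)_\infty}.
\]
\end{theo}

Every $l\ge3$ can be written as $l=2k-d$ with $k\geq2$ and $d\in\{0,1\}$, and then \eqref{eq:range} allows all $0\le i\le l$. Thus the case $\vep=1$ covers every level 2 standard module of every $A^{(2)}_{2l-1}$. The values $d\ge2$ give companion identities. For odd $i$, \eqref{eq:char} turns the theorem into the following statement.

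\begin{coro}\label{coro:PT}
Let $i$ be odd and $4i\ne N$. For every $n$, the number of partitions of $n$ in $\cG_{k,d,i}$ equals the number of partitions of $n$ in which each part is either $\equiv\pm i\pmod N$, or even and $\not\equiv0,\pm2i\pmod N$.
\end{coro}

If $i$ is odd and $4i=N$, the product is $(-q^i;q^{2i})_\infty(q^{2i};q^{2i})_\infty/(q^2;q^2)_\infty$.

\begin{exam}
We have $\cG_{4,1,1}\PT T^{(16)}_{1,4,6,8,10,12,15}$. For $n=9$ the two sides consist of
\begin{gather*}
(9),\ (8,1),\ (7,2),\ (6,3),\ (5,2,2),\\
(8,1),\ (6,1^3),\ (4,4,1),\ (4,1^5),\ (1^9).
\end{gather*}
\end{exam}

Theorem \ref{theo:Nandi} is the case $(k,d)=(3,0)$ of Corollary \ref{coro:PT}, by the next result.

\begin{theo}\label{theo:bij}
There are explicit bijections, preserving size and length,
\[
\cG_{3,0,3}\to\cN_1,\qquad \cG_{3,0,1}\to\cN_2,\qquad \cG_{3,0,5}\to\cN_3 .
\]
\end{theo}

In the same way $(k,d)=(2,1),(2,0),(3,1)$ give the identities of G\"ollnitz--Gordon, Rogers--Ramanujan and Kanade--Russell (\S\ref{sect:others}).

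The case $\vep=-1$ leads back to $A^{(2)}_2$. With $\Lambda_0,\Lambda_1$ of levels $1,2$, the standard modules of level $K\ge1$ have highest weights $(K-2s+2)\Lambda_0+(s-1)\Lambda_1$ for $1\le s\le\lfloor K/2\rfloor+1$. Their principal characters are $\Theta(q^{K+3},-q^s)/(q;q)_\infty$ (see \cite{KR22}). Taking $i=2s$ and replacing $q^2$ by $q$, we get the following.

\begin{coro}\label{coro:A22}
Write $K+2=2k-d$ with $d\in\{0,1\}$. Then
\[
\sum_{\la\in\cG_{k,d,2s}}(-1)^{\lodd(\la)}q^{\sum_j\lfloor\la_j/2\rfloor}
=\chi_{A^{(2)}_2}\big((K-2s+2)\Lambda_0+(s-1)\Lambda_1\big).
\]
\end{coro}

\subsection{Earlier work and the method}
Baker, Kanade, Russell and Sadowski \cite{BKRS} found quadruple sums for Nandi's products. Takigiku and Tsuchioka \cite{TT26} proved sum--product identities for \eqref{eq:char} when $3\nmid N$ and, roughly, $i\ge N/6$. They conjectured a similar family for $3\mid N$, which Wang \cite{Wang} proved. Those are identities of $q$-series. They are linked to partitions in \cite{TT26} for $l\le6$, and the family there does not reach $\cN_2$. We know of no earlier family of partition theorems with difference conditions on the parts that covers \eqref{eq:char} for all $l$.

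Our proof has three steps.
\begin{itemize}
\item[(Step 1)] Split a partition in $\cG_{k,d,i}$ into a pair of sequences, one for each parity.
\item[(Step 2)] Find the generating function of each sequence.
\item[(Step 3)] Combine the two to obtain the quintuple product.
\end{itemize}
The pairs in Step 1 are not new. Jacob and Mathieu \cite{JM} proposed them as labels for a basis of the modules of the Virasoro minimal model $\mathcal M(3,N)$. They established the corresponding character identity in a range equivalent to $i\ge N/6-1$, and checked the other cases to high order in $q$. Steps 2 and 3 prove the identity in all cases (Theorem \ref{theo:pairs} and Remark \ref{rema:JM}). The passage from these pairs to ordinary partitions, and their relation to Nandi's conditions, appear to be new. The idea of removing a staircase is used extensively in \cite{KR19}.

Two natural stronger statements are not proved here. First, Corollary \ref{coro:A22} has signs, so it is not an analog of Gordon's theorem for all levels of $A^{(2)}_2$; see \cite{CMP1,CMP2} for level 5. Second, we do not show that our partitions index bases of $Z$-monomials. For $l\le5$ and odd $i$, such bases indexed by the classical partitions are known \cite{Ito}.

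\subsection*{Organization of the paper}
Step 1 is carried out in \S\ref{sect:split}, and Steps 2 and 3 in \S\ref{sect:gf}, which completes the proof of Theorem \ref{theo:main}. In \S\ref{sect:classical} we prove Theorem \ref{theo:bij} and recover the other classical cases. Appendix \ref{sect:appe} shows that for $k\ge4$ our sets lie outside the scope of the automata of \cite{TT}.

\section{The partitions $\cG_{k,d,i}$}\label{sect:split}

\subsection{Pairs of sequences}
In Definition \ref{defi:pairs}, Theorem \ref{theo:pairs} and \S\ref{sect:gf} we allow $d\in\frac12\bbZ$ and $i\in d+\bbZ$, still subject to \eqref{eq:range}. This costs nothing and lets $N$ be odd. Elsewhere $d$ and $i$ are integers.

\begin{defi}\label{defi:pairs}
Let $\cP_{k,d,i}$ be the set of pairs of finite, possibly empty, sequences $\mu=(\mu_1,\dots,\mu_n)$ and $\nu=(\nu_1,\dots,\nu_m)$ such that
\begin{itemize}
\item[(P1)] $\mu$ is a weakly increasing sequence of positive even integers, and $\mu_{j+k-1}-\mu_j\ge4$ for all $j$;
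\item[(P2)] at most $2k-d-i$ entries of $\mu$ are equal to $2$;
\item[(P3)] $\nu_{j+1}-\nu_j\in 2d+2\bbZ_{\ge0}$ and $\nu_{j+2}-\nu_j\ge2k$ for all $j$;
\item[(P4)] $\nu_1\in i+2\bbZ_{\ge0}$ and $\nu_2\ge2k-i$.
\end{itemize}
We write $|\mu|$ and $|\nu|$ for the sums of the entries.
\end{defi}

\begin{theo}\label{theo:pairs}
For $\vep=\pm1$ we have
\[
\sum_{(\mu,\nu)\in\cP_{k,d,i}}\vep^m q^{|\mu|+|\nu|+2nm}=\frac{\Theta(q^N,\vep q^i)}{(q^2;q^2)_\infty}.
\]
\end{theo}

Theorem \ref{theo:main} follows at once from Theorem \ref{theo:pairs} and Proposition \ref{prop:split} below.

\subsection{Separating the parities}
A \emph{shuffle} of two sequences is a sequence in which they occur as complementary subsequences.

\begin{lemm}\label{lemm:shuffle}
Let $e=(e_1,\dots,e_n)$ and $o=(o_1,\dots,o_m)$ be arbitrary sequences of even and odd integers respectively. Exactly one shuffle $u$ of $e$ and $o$ satisfies \textup{(G1)}.
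\end{lemm}

\begin{proof}
We use induction on $n+m$. The claim is trivial if $nm=0$. Otherwise, the roles of the two parities being symmetric, assume $e_n>o_m$.

If a shuffle ended with $o_m$, then $e_n$ would be followed by an odd entry, and (G1) would give $e_n<o_m$. So a shuffle satisfying (G1) ends with $e_n$. Deleting the last entry preserves (G1), and uniqueness follows.

For existence, let $u'$ be the shuffle of $(e_1,\dots,e_{n-1})$ and $o$ that satisfies (G1), and let $u=(u',e_n)$. Suppose $u_t\not\equiv u_{t+1}\pmod2$. Then $u_t$ either is the entry $o_m$ or precedes it. In both cases $u_t\le o_m<e_n$, using (G1) for $u'$ in the second case. Hence $u$ satisfies (G1).
\end{proof}

\begin{prop}\label{prop:split}
Let $\theta=0$ if $i$ is odd and $\theta=1$ if $i$ is even. The formulas
\begin{equation}\label{eq:munu}
\mu_j=e_j+2(j-1),\qquad \nu_j=o_j+2(j-1)-\theta
\end{equation}
define a bijection $\cG_{k,d,i}\to\cP_{k,d,i}$. It satisfies $\ell(\la)=n+m$, $\lodd(\la)=m$ and $\|\la\|=|\mu|+|\nu|+2nm$.
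\end{prop}

\begin{proof}
By Lemma \ref{lemm:shuffle}, integer sequences $u$ satisfying (G1) correspond bijectively to pairs $(e,o)$. Under \eqref{eq:munu}, (G3) is equivalent to (P3). The first two inequalities of (G4) are equivalent to (P4), since $o_1,o_2$ are odd. Also (G2) is equivalent to $\mu_{j+k-1}-\mu_j\ge4$. Assume that all these conditions hold. It remains to show:
\begin{itemize}
\item[(a)] $u=u(\la)$ for some partition $\la$ if and only if $2\le\mu_1\le\mu_2\le\cdots$;
\item[(b)] in that case, $m_2(\la)\le2k-d-i$ is equivalent to (P2).
\end{itemize}

First, all odd entries are positive. Indeed $o_1\ge i\ge0$. Averaging $o_2\ge i+2d-2$ and $o_2\ge2k-i-2$ gives $o_2\ge k+d-2\ge0$. Finally $o_{j+2}\ge o_j$.

(a) The sequence $u$ comes from a partition if and only if $u_1\ge1$ and $u_{t+1}\ge u_t-2$ for all $t$. The second inequality holds by (G1) or (G3) unless $u_t$ and $u_{t+1}$ are both even. If $e_j$ and $e_{j+1}$ are not adjacent in $u$, then $e_{j+1}>e_j$ by (G1). If $e_1$ is not the first entry, it exceeds the positive odd entry before it. So $u$ comes from a partition exactly when $e_1\ge2$ and $e_{j+1}\ge e_j-2$ for all $j$. This is (a).

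(b) By (G2), neither $\la$ nor $\mu$ contains $k$ copies of $2$. So both conditions hold if $2k-d-i\ge k-1$. Otherwise $i\ge k-d+2$. Then $o_1\ge k-d+2\ge2$ and $o_2\ge k+d\ge2$, so all odd entries are at least $3$. By (G1), an even entry that comes after some odd entry is greater than $3$. If $\mu_j=2$, then $e_j=4-2j\le2$. Hence $e_j=u_j$, and the $j$-th smallest part of $\la$ is $2$. Conversely, $\la$ has no part $1$, so its parts equal to $2$ are its smallest ones, and they give entries $\mu_j=2$. Thus $\la$ and $\mu$ contain equally many copies of $2$.

The formula for $\|\la\|=|\la|-\theta m$ follows from
\[
(n+m)(n+m-1)=n(n-1)+m(m-1)+2nm. \qedhere
\]
\end{proof}

\section{A proof of the main theorem}\label{sect:gf}

We work with formal Laurent series in $q^{1/2}$. Put $Q:=q^2$ and $(Q)_n:=(Q;Q)_n$, with $1/(Q)_n=0$ for $n<0$. For $r\in\bbZ$ let
\[
\sigma(r)=1,\,1,\,0,\,-1,\,-1,\,0\qquad\text{for}\qquad r\equiv0,1,2,3,4,5\pmod 6
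\]
respectively. Note that $\sigma(1-r)=\sigma(r)$ and that $f\mapsto\sigma(f-1)$ is an odd function. The quintuple product identity \cite[\S1.7.3]{Sil} reads
\begin{equation}\label{eq:quint}
\Theta(w,z)=\sum_{r\in\bbZ}\sigma(r)\,w^{r(r-1)/6}z^r .
\end{equation}

\subsection{The even sequence}
For $1\le a\le k$, let $G_a(x)=\sum x^nq^{|\mu|}$, the sum being over all $\mu$ that satisfy (P1) and have fewer than $a$ entries equal to $2$. After halving the entries these are Gordon's partitions. By a theorem of Andrews \cite{And74}, \cite[\S7.3]{And76},
\begin{equation}\label{eq:AG}
G_a(x)=\sum_{J_1\ge\cdots\ge J_{k-1}\ge0}
\frac{x^{J_1+\cdots+J_{k-1}}\,Q^{J_1^2+\cdots+J_{k-1}^2+J_a+\cdots+J_{k-1}}}
{(Q)_{J_1-J_2}\cdots(Q)_{J_{k-2}-J_{k-1}}(Q)_{J_{k-1}}}.
\end{equation}
In particular $G_1(x/Q)=G_k(x)$. The next lemma is a form of the Bailey lattice of Agarwal, Andrews and Bressoud \cite{AAB}. We include a proof.

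\begin{lemm}\label{lemm:kernel}
For $r\in\bbZ$ and $1\le a\le k$,
\[
\sum_{\substack{m_1,m_2\ge0\\ m_1-m_2=r}}
\frac{Q^{km_1m_2-(a-1)m_2}}{(Q)_{m_1}(Q)_{m_2}}\,G_a(Q^{m_1+m_2-1})
=\frac{1+Q^r+\cdots+Q^{(a-1)r}}{(Q)_\infty}.
\]
\end{lemm}

\begin{proof}
Insert \eqref{eq:AG}, and put $n_k=m_2$ and $n_j=J_j+m_2$ for $j<k$. The left side becomes
\begin{equation}\label{eq:chain}
\sum_{n_1\ge\cdots\ge n_k\ge0}
\frac{Q^{\sum_{j=1}^kn_j(n_j+r)-(n_1+\cdots+n_{a-1})}}
{(Q)_{n_1-n_2}\cdots(Q)_{n_{k-1}-n_k}(Q)_{n_k}(Q)_{n_k+r}}.
\end{equation}
Define a sequence $B_r$ and an operator $S_r$ on sequences by
\[
B_r(n)=\frac1{(Q)_n(Q)_{n+r}},\qquad
(S_r\beta)(n)=\sum_{j=0}^n\frac{Q^{j(j+r)}}{(Q)_{n-j}}\,\beta(j).
\]
Then \eqref{eq:chain} equals $(Q)_\infty\lim_{n\to\infty}(S_{r-1}^{a-1}S_r^{k-a+1}B_r)(n)$.

A limiting case of the $q$-Chu--Vandermonde sum \cite[(3.3.10)]{And76} says that $S_rB_r=B_r$ for every $r\in\bbZ$. Since $B_r(j)=B_{r-1}(j)+Q^{j+r}B_r(j)$, it follows that $S_{r-1}B_r=B_{r-1}+Q^rB_r$. By induction on $a$,
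\[
S_{r-1}^{a-1}B_r=(1+Q^r+\cdots+Q^{(a-2)r})B_{r-1}+Q^{(a-1)r}B_r .
\]
Both $B_{r-1}(n)$ and $B_r(n)$ tend to $(Q)_\infty^{-2}$, which proves the lemma.
\end{proof}

\subsection{The odd sequence}
For $b,c\in\frac12\bbZ$ with $c-b\in2d+2\bbZ$, let $O_m(b,c)=\sum q^{|\nu|}$. Here $\nu$ runs over the sequences of length $m$ that satisfy (P3), $\nu_1\in b+2\bbZ_{\ge0}$ and $\nu_2\ge c$. Call $(b,c)$ \emph{admissible} if moreover
\[
2d-2\le c-b\le2k-2d+2 .
\]
Put $\kappa:=k+d-1$ and
\begin{gather*}
\alpha(r):=\sigma(r)\,q^{-\kappa r(r-1)/3},\\
U(m_1,m_2;b,c):=\frac{q^{bm_1+cm_2+km_1(m_1-1)+km_2(m_2-1)}}{(Q)_{m_1}(Q)_{m_2}} .
\end{gather*}
We have $\alpha(1-r)=\alpha(r)$, $U(m_1,m_2;b,c)=U(m_2,m_1;c,b)$ and
\begin{equation}\label{eq:shift}
(1-Q^{m_1})\,U(m_1,m_2;b,c)=q^b\,U(m_1-1,m_2;b+2k,c).
\end{equation}
We also need
\[
W_b(n_1,n_2):=\alpha(n_1-n_2-1)\,U(n_1,n_2;b,b+2\kappa).
\]
With $f=n_1-n_2$, this is the product of a symmetric function of $(n_1,n_2)$ and
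\[
\alpha(f-1)q^{-\kappa f}=\sigma(f-1)\,q^{-\kappa(f^2+2)/3},
\]
which is odd in $f$. Hence
\begin{equation}\label{eq:anti}
W_b(n_2,n_1)=-W_b(n_1,n_2).
\end{equation}

Alternating formulas of the following kind are familiar from Burge's partition pairs \cite{Bur} and from $(k,l)$-admissible partitions \cite{FJLMM}. We verify the one we need directly.

\begin{lemm}\label{lemm:odd}
If $(b,c)$ is admissible, then for all $m\ge0$
\[
O_m(b,c)=\sum_{m_1+m_2=m}\alpha(m_1-m_2)\,U(m_1,m_2;b,c).
\]
\end{lemm}

\begin{proof}
Denote the right side by $R_m(b,c)$. We have $O_0=R_0=1$. Let $m\ge1$ and let $(b,c)$ be admissible. We claim that both $X=O$ and $X=R$ satisfy
\begin{align}
X_m(b,c)&=X_m(b+2,c)+q^bX_{m-1}(c,b+2k)&&\text{if }c-b\ge2d,\label{eq:rec1}\\
X_m(b,c)&=X_m(b,c+2)&&\text{if }c-b=2d-2.\label{eq:rec2}
\end{align}
All pairs on the right are again admissible; in \eqref{eq:rec2} this uses $2d\le k+1$.

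For $O$, \eqref{eq:rec1} follows by deleting $\nu_1$ when $\nu_1=b$. Equation \eqref{eq:rec2} holds because (P3) already forces $\nu_2\ge b+2d$.

For $R$, \eqref{eq:shift} gives
\[
R_m(b,c)-R_m(b+2,c)=q^b\sum_{m_1+m_2=m}\alpha(m_1-m_2)\,U(m_2,m_1-1;c,b+2k).
\]
Since $\alpha(m_1-m_2)=\alpha(m_2-(m_1-1))$, this is $q^bR_{m-1}(c,b+2k)$. Similarly,
\[
R_m(b,c)-R_m(b,c+2)=q^c\sum_{m_1+m_2=m}\alpha(m_1-m_2)\,U(m_1,m_2-1;b,c+2k).
\]
If $c-b=2d-2$, then $c+2k=b+2\kappa$. The last sum is then $\sum_{n_1+n_2=m-1}W_b(n_1,n_2)$, which vanishes by \eqref{eq:anti}. This proves the claim.

Now assume $O_{m-1}=R_{m-1}$ on admissible pairs. By the claim, the value of $O_m-R_m$ at an admissible pair is also its value at an admissible pair with $b+c$ larger by $2$. Repeating this, $b$ and $c$ both tend to infinity, because $c-b$ stays bounded. Then $O_m(b,c)$ and $R_m(b,c)$ tend to $0$ in the $q$-adic topology. Hence $O_m=R_m$.
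\end{proof}

\subsection{Summation}

\begin{proof}[Proof of Theorem \ref{theo:pairs}]
Let $a=\min(k,\,2k-d-i+1)$. The left side of the theorem is
\[
F:=\sum_{m\ge0}\vep^m\,O_m(i,2k-i)\,G_a(Q^m).
\]
Put $A(r):=\sigma(r)\,q^{Nr(r-1)/6+ir}$. By \eqref{eq:quint} we must show
\begin{equation}\label{eq:goal}
F=\frac1{(Q)_\infty}\sum_{r\in\bbZ}\vep^rA(r).
\end{equation}
We use $k-\kappa/3=N/6$ twice. In the double sums below, the order in $q$ of the general term grows quadratically, so they may be rearranged.

\smallskip
\noindent\emph{Case 1: $i\le k-d+1$.} Here $a=k$. The pair $(i,2k-i)$ is admissible, since also $i\ge d-1$. With $r=m_1-m_2$ we have
\[
im_1+(2k-i)m_2+km_1(m_1-1)+km_2(m_2-1)=2km_1m_2+kr(r-1)+ir .
\]
So Lemma \ref{lemm:odd} gives
\[
F=\sum_{r\in\bbZ}\vep^rA(r)\sum_{m_1-m_2=r}\frac{Q^{km_1m_2}}{(Q)_{m_1}(Q)_{m_2}}\,G_k(Q^{m_1+m_2}).
\]
The inner sum is $1/(Q)_\infty$, by $G_k(x)=G_1(x/Q)$ and the first case of Lemma \ref{lemm:kernel}. This proves \eqref{eq:goal}.

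\smallskip
\noindent\emph{Case 2: $i\ge k-d+2$.} Here $a=2k-d-i+1=N/2-i$. Each of the bounds $\nu_2\ge2k-i$ and $\nu_2\ge i+2d-2$ follows from $\nu_1\ge i$ and (P3). Therefore $O_m(i,2k-i)=O_m(i,i+2d-2)$, and the latter pair is admissible.

Put $b=i-2k$, so that $b+2\kappa=i+2d-2$. Apply Lemma \ref{lemm:odd}, then \eqref{eq:shift} with $(n_1,n_2)=(m_1+1,m_2)$, and then \eqref{eq:anti}:
\begin{align*}
O_m(i,2k-i)&=q^{-b}\sum_{n_1+n_2=m+1}(1-Q^{n_1})\,W_b(n_1,n_2)\\
&=\frac{q^{-b}}2\sum_{n_1+n_2=m+1}(Q^{n_2}-Q^{n_1})\,W_b(n_1,n_2).
\end{align*}
Write $f=n_1-n_2$. Substituting $n_1=n_2+f$ in the linear terms and using $n_1^2+n_2^2=2n_1n_2+f^2$, we find
\begin{multline*}
-b+2n_2+bn_1+(b+2\kappa)n_2+kn_1(n_1-1)+kn_2(n_2-1)\\
=2kn_1n_2-2(a-1)n_2+k(f-1)(f-2)+i(f-1).
\end{multline*}
Consequently
\[
q^{-b}(Q^{n_2}-Q^{n_1})\,W_b(n_1,n_2)=A(f-1)\,(1-Q^f)\,\frac{Q^{kn_1n_2-(a-1)n_2}}{(Q)_{n_1}(Q)_{n_2}} .
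\]
Multiply by $\frac12\vep^mG_a(Q^m)$, where $m=n_1+n_2-1$, and sum over $n_1,n_2\ge0$. The extra term $n_1=n_2=0$ is zero. By Lemma \ref{lemm:kernel},
\[
F=\frac1{2(Q)_\infty}\sum_{f\in\bbZ}\vep^{f-1}A(f-1)\,(1-Q^{af}).
\]
Finally $A(f-1)=\sigma(f-1)\,q^{N(f^2+2)/6-i-af}$, so $-A(f-1)Q^{af}=A(-f-1)$. The two halves of the sum are therefore equal, and \eqref{eq:goal} follows.
\end{proof}

This also completes the proof of Theorem \ref{theo:main}.

\begin{rema}\label{rema:JM}
The parameters $(p,\kappa,\delta,\ell)$ of \cite{JM}, where $0\le\delta\le3$, are our $(N,k,2d,2k-d-i)$. Their $\phi_{2,1}$-modes are indexed by the $\nu_j/2$, and their Virasoro modes by the $\mu_j/2+m$. The even and odd $r$ in \eqref{eq:goal} give the Rocha-Caridi formulas for the two Virasoro characters in their identity. They proved it for $3\nmid p$ and $\ell\le\lfloor p/3\rfloor$. Theorem \ref{theo:pairs} supplies the remaining range $p/3<\ell\le p/2-1$. This range includes the case needed for $\cN_2$, and the weight $\Lambda_0+\Lambda_1$ for every $l\ge6$.
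\end{rema}

\begin{rema}
Suppose $k\in\{2d-1,2d\}$ and $i\ge k-d$. Then the second conditions in (P3) and (P4) are redundant, and $O_m(i,2k-i)=q^{im+dm(m-1)}/(Q)_m$. For integral $d$ and $\vep=1$, Theorem \ref{theo:pairs} and \eqref{eq:AG} then give \cite[Theorem 1.2]{TT26}. The proof there also rests on the Bailey lattice and the quintuple product.
\end{rema}

\section{The classical cases}\label{sect:classical}

\subsection{Sorted sequences}
For $x\in\bbZ$ we introduce two \emph{letters}. The letter $x$ is the one-term sequence $(x)$, and the letter $\ol x$ is the two-term sequence $(x+1,x-1)$. Order them by
\[
\cdots<\ol x<x<\ol{x+1}<x+1<\cdots .
\]
A sequence is \emph{sorted} if it is the concatenation of a weakly increasing list of letters. Its descents are then exactly its barred letters, so the list is unique. Let $s_x$ and $p_x$ be the multiplicities of $x$ and $\ol x$ in the list.

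\begin{lemm}\label{lemm:sorted}
\textup{(1)} An integer sequence $u$ is sorted if and only if
\begin{itemize}
\item[\textup{(S1)}] each difference $u_{t+1}-u_t$ is $-2$ or nonnegative, and
\item[\textup{(S2)}] $u_{t+2}\ge u_t$ unless $(u_t,u_{t+1},u_{t+2})$ has the form $(x+1,x-1,x)$.
\end{itemize}
\textup{(2)} Every sorted sequence satisfies \textup{(G1)}.

\noindent\textup{(3)} $u(\la)$ is sorted if and only if $\la$ avoids \textup{(N1)--(N3)}.

\noindent\textup{(4)} If $k\in\{2,3\}$ and $\la\in\cG_{k,d,i}$, then $u(\la)$ is sorted.
\end{lemm}

\begin{proof}
(1) Under (S1) and (S2) two descents cannot be adjacent. So $u$ splits into letters, with the descents as the barred letters. For adjacent letters $(x,y)$, $(x,\ol y)$, $(\ol x,y)$ and $(\ol x,\ol y)$, the two conditions say $y\ge x$, $y\ge x+1$, $y\ge x$ and $y\ge x$ respectively. This is the order above. The converse follows from the same list, because (S2) is automatic for a triple without a descent.

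(2) A change of parity occurs at the end of a letter. If that letter ends with the entry $y$, it is $y$ or $\ol{y+1}$. The next letter has entries of the other parity, so it is at least $y+1$. All letters $\ge y+1$ have entries greater than $y$.

(3) Condition (S1) says that $\la$ avoids (N1). Avoiding (N2) means $u_{t+2}-u_t\ge-1$. Given (S1), equality requires the two steps to be $-2,+1$ or $+1,-2$. The second possibility is (N3).

(4) A step $-1$ contradicts (G1), so (S1) holds. If $u_t,u_{t+1},u_{t+2}$ have the same parity, (G2) or (G3) gives $u_{t+2}\ge u_t$. If $u_t\not\equiv u_{t+1}$, then (G1) gives $u_{t+2}>u_t$. If $u_t\equiv u_{t+1}\not\equiv u_{t+2}$, then $u_{t+2}>u_{t+1}\ge u_t-2$, which also yields (S2).
\end{proof}

Let $\cS$ be the set of partitions $\la$ with $m_1(\la)\le1$ and $u(\la)$ sorted. It contains $\cN_1,\cN_2,\cN_3$. It also contains $\cG_{k,d,i}$ for $k\in\{2,3\}$, because odd entries are positive by the proof of Proposition \ref{prop:split}. A sorted sequence comes from an element of $\cS$ exactly when all its letters are $\ge\ol1$. So $\cS$ is parametrized by the finitely supported families $(s_x,p_x)_{x\ge1}$ of nonnegative integers; we set $p_0=0$. We have
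\begin{equation}\label{eq:size}
\ell(\la)=\sum_x(s_x+2p_x),\qquad |\la|=\ell(\la)(\ell(\la)-1)+\sum_x x\,(s_x+2p_x).
\end{equation}

\subsection{Nandi's partitions}

\begin{lemm}\label{lemm:N}
A partition $\la\in\cS$ lies in $\cN$ if and only if, for every odd $x\ge1$,
\[
p_{x+1}\le1,\qquad\text{and}\qquad s_x>0\implies p_{x-1}=p_x=p_{x+1}=0 .
\]
The additional conditions for $\cN_1$, $\cN_2$ and $\cN_3$ are, respectively,
\[
s_1=0,\qquad\quad p_1=p_2=0,\qquad\quad p_1=s_1=p_2=s_3=0 .
\]
\end{lemm}

\begin{proof}
Let $x$ be odd. Shape (N4) corresponds to the adjacent letters $\ol x,x$. Shape (N5) corresponds to the entries $(x,x-2,x)$ or $(x,x+2,x)$. In terms of letters these are $\ol{x-1},x$, or $x,\ol{x+1}$, or a repeated $\ol y$ with $y$ even.

Shape (N6) corresponds to the entries $(z,z-2,z-1,\dots,z-1,z)$, with at least one $z-1$. For even $z$ this contains (N4). For odd $z=x$ it consists of the letters $\ol{x-1},\,x-1,\dots,x-1,\,x$. Since the letters are sorted, excluding all these patterns gives the first assertion.

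Now let $\la\in\cN\cap\cS$. If $s_1>0$ then $p_1=0$, so the first letter is $1$. Thus $m_1(\la)=0$ is equivalent to $s_1=0$.

By (N1) and (N2), a repeated part $2$ or $3$ must be the smallest part. So $m_2(\la)\ge2$ means that the first letter is $\ol1$, and $m_3(\la)\ge2$ means that it is $\ol2$. Since $p_2>0$ forces $s_1=0$, the condition for $\cN_2$ is $p_1=p_2=0$.

Finally assume $m_1(\la)=0$ and $m_2(\la)\le1$, that is, $p_1=s_1=0$. Then $\la$ has a part $3$ or a run $(2j+3,2j,\dots,2)$ exactly when $u(\la)$ begins with $(2,\dots,2,3)$, possibly with no $2$. Since $s_3>0$ forces $p_3=0$, this happens exactly when $p_2>0$ or $s_3>0$.
\end{proof}

\begin{lemm}\label{lemm:G}
For $(k,d)=(3,0)$, a partition $\la\in\cS$ satisfies \textup{(G1)--(G3)} if and only if, for every odd $x\ge1$,
\[
p_{x+1}\le1,\qquad s_x\le2,\qquad\text{and}\qquad s_x>0\implies p_{x-1}=p_{x+1}=0 .
\]
The additional conditions \textup{(G4)} for $i=3$, $i=1$ and $i=5$ are, respectively,
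\[
s_1=0,\qquad\quad s_1\le1\text{ and }p_2=0,\qquad\quad p_1=s_1=p_2=s_3=0 .
\]
\end{lemm}

\begin{proof}
Condition (G1) holds by Lemma \ref{lemm:sorted}(2). The sequences $e$ and $o$ are themselves sorted, and each has entries of one parity. By (S1) and (S2), $o_{j+1}\ge o_j-2$, $e_{j+2}\ge e_j$ and $o_{j+2}\ge o_j$. So (G2) holds, and (G3) only excludes $o_{j+2}=o_j$. This means that $o$ contains no adjacent entries $(x,x,x)$, $(x,x-2,x)$ or $(x,x+2,x)$, which is the first assertion.

For $i=3$, (G4) reduces to $o_1\ge3$, that is, $s_1=0$. For $i=1$ it reduces to $o_2\ge3$, so it says that $o$ does not begin with $(1,1)$ or $(3,1)$. Since $s_1>0$ forces $p_2=0$, this is $s_1\le1$ and $p_2=0$. For $i=5$ it reduces to $o_1\ge5$ and $m_2(\la)\le1$. These are $s_1=p_2=s_3=0$ and $p_1=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:bij}]
Let $\la\in\cG_{3,0,i}$ with $i\in\{1,3,5\}$. Make the replacement
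\begin{equation}\label{eq:rewrite}
(s_x,p_x)\longmapsto(s_x+2p_x,\,0)
\end{equation}
at every odd $x$ with $s_x>0$. When $i=1$, make it at $x=1$ also if $s_1=0$. By \eqref{eq:size} this preserves size and length.

The map $(s,p)\mapsto s+2p$ is a bijection $\{1,2\}\times\bbZ_{\ge0}\to\bbZ_{\ge1}$. For the exceptional case $i=x=1$, it is also a bijection $\{0,1\}\times\bbZ_{\ge0}\to\bbZ_{\ge0}$. Comparing Lemmas \ref{lemm:N} and \ref{lemm:G}, we obtain the three bijections.
\end{proof}

\begin{exam}
The partition $(5,2,2)\in\cG_{3,0,1}$ has $u=(2,0,1)$, with letters $\ol1,1$. Its image has letters $1,1,1$ and is $(5,3,1)\in\cN_2$.
\end{exam}

\subsection{The moduli 8, 10 and 12}\label{sect:others}
For $(k,d)=(2,1)$, conditions (G1)--(G3) say that $u(\la)$ is weakly increasing with distinct even entries. So $\cG_{2,1,1}$ and $\cG_{2,1,3}$ are exactly the two sets of G\"ollnitz--Gordon partitions.

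For $(k,d)=(2,0)$, they say that $p_x=0$ for odd $x$ and $s_x\le1$ for even $x$. Condition (G4) adds nothing for $i=1$, and adds $s_1=0$ for $i=3$. Apply \eqref{eq:rewrite} at every even $x$. This maps $\cG_{2,0,1}$ and $\cG_{2,0,3}$ bijectively onto the partitions with differences at least $2$ and parts at least $1$, respectively $2$.

For $(k,d)=(3,1)$, we add to Lemma \ref{lemm:G} that $p_x=0$ for even $x$, and that $m_2(\la)=0$ if $i=5$. The bijections of Theorem \ref{theo:bij} then map $\cG_{3,1,1}$, $\cG_{3,1,3}$ and $\cG_{3,1,5}$ onto the partitions with distinct odd parts in $\cN_2$, $\cN_1$ and $\{\la\in\cN_3\mid m_2(\la)=0\}$. These are the three sets of Kanade and Russell \cite[\S3.1]{KR19}.

\appendix
\section{Comparison with regularly linked sets}\label{sect:appe}

Recall the notion of a regularly linked set from \cite{TT}. One cuts the multiplicity sequence of a partition into blocks of a fixed length $M$, and a deterministic finite automaton reads the blocks. The partition belongs to the set exactly when all its blocks lie in the alphabet and the automaton never enters a prescribed set of states.

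\begin{prop}
If $k\ge4$, then $\cG_{k,d,i}$ is not regularly linked.
\end{prop}

\begin{proof}
Let $\theta$ be as in Proposition \ref{prop:split}. Let $\la$ consist of $k-1$ copies of each of $4,8,\dots,4n$ and one odd part $x=2(k-1)n+i+\theta$. The last even entry of $u(\la)$ is $(6-2k)n+2\le0$, and $o_1=i+\theta$. Hence $\la\in\cG_{k,d,i}$. The gap $x-4n$ tends to infinity with $n$.

Suppose the set were regularly linked. For large $n$, the automaton would be in the same state at two positions inside this gap that are an even number of empty blocks apart. Deleting those blocks lowers $x$ by a positive multiple of $2M$, keeps it the largest part, and gives another element of the set. That element has $o_1<i$, contrary to (G4).
\end{proof}

\end{document}
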